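\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\TMF}{T_{\rm MF}}

\begin{document}

\title{Competing exchange and Curie temperature of Cu$_2$MnAl$_{1-x}$Ga$_x$
and related Heisenberg magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the mean-field Curie temperature $\TMF$ is an overestimate when the
exchange constants change sign, as they do in Cu$_2$MnAl$_{1-x}$Ga$_x$. For the
classical Heisenberg model with exchange of arbitrary sign, range and disorder, we
prove $T_C\le(1+1/2z)\,\TMF$, where $z$ is an effective coordination number. Once
$z$ exceeds an absolute constant we prove $T_C\le\TMF$ with no correction. For
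absolutely summable exchange on equivalent sites the inequality is then strict, by a
relative amount of the optimal order $1/z$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the interest in Mn-based Heusler compounds comes from their high Curie
temperatures, which can be tuned by substitution on the $sp$ site. These temperatures
are usually predicted by computing exchange constants $J_{ij}$ from first
principles~\cite{Liechtenstein} and treating the resulting classical Heisenberg model
in the mean-field approximation (MFA). The Mn moments interact through the conduction
electrons, so the $J_{ij}$ are long ranged and oscillate in
sign~\cite{Sasioglu,Galanakis}.

Cu$_2$MnAl is a standard example. Its measured Curie temperature is 603~K, while
calculations within the MFA give 970~K~\cite{Galanakis} and 1008~K~\cite{Daglum}. For
the alloy Cu$_2$MnAl$_{1-x}$Ga$_x$, Rai \emph{et al.}~\cite{Rai} obtained 798~K at
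$x=0$ and 810~K at $x=1$. They took the MFA to be an overestimate in all cases and
ascribed the excess to the neglect of magnetic percolation.

For $J_{ij}\ge0$ the mean-field upper bound is a theorem~\cite{Simon}. With both signs
present, the known criteria give higher temperatures. Leake and Li~\cite{LeakeLi}
recently proved a spectral gap above the mean-field temperature of the matrix
$|J_{ij}|$, which discards the cancellation between shells. The criterion of Dyson,
Lieb and Simon~\cite{DLS} and of Bauerschmidt and Bodineau~\cite{BB}, refined in
Ref.~\cite{AKV}, uses the whole spectral width $\lambda_{\max}(J)-\lambda_{\min}(J)$
instead of $\lambda_{\max}(J)$. The method of Helffer and Ledoux~\cite{HL} involves
only $\lambda_{\max}(J)$, but with the sharp single-spin gap it gives $\frac32\TMF$.
For Ising spins, spectral criteria for couplings of both signs have recently been
obtained by Wang~\cite{Wang}, by Boban, Li and Oveis Gharan~\cite{BLO}, and by Guo,
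Spielman and Zhang~\cite{GSZ}. We know of no proof that $\TMF$ itself bounds the
ordering temperature of Heisenberg spins with general competing exchange.

Here we give such a proof for large effective coordination number, together with an
explicit bound for every coordination number. Both arguments follow the Bochner method
of squaring a generator and estimating pairs of sites~\cite{HL,BCDP}. The use of signed
two-spin estimates is shared with Refs.~\cite{Wang,BLO}. Two steps are new. One is a
lower bound on the fluctuation of the local field, a rigorous form of the Onsager
reaction term~\cite{Onsager}, which outweighs the cubic remainder of the two-spin
estimate. The other is an exact identity in which the tangential gradient on each
sphere is given a radial part.

\section{Computational details}

All calculations are analytic. We consider $n$ unit vectors $S_i\in\mathbb R^3$ with
energy $-\sum_{i\ne j}J_{ij}S_i\cdot S_j$, where $J$ is real and symmetric with zero
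diagonal. With $K=2J/k_BT$ and dimensionless fields $h_i$, the Gibbs weight is
\begin{equation}
\exp\Big(\tfrac12\sum_{i\ne j}K_{ij}S_i\cdot S_j+\sum_ih_i\cdot S_i\Big).
\end{equation}
We write $\E$ for the thermal average and $\Gamma$ for the $3n\times3n$ covariance
matrix of the spins, which is the dimensionless susceptibility. An $n\times n$ matrix
acts identically on the three spin components, and $\preceq$ is the order of quadratic
forms. We put
\begin{equation}
s_i=\sum_jK_{ij}^2,\qquad s=\max_is_i .
\end{equation}

A material is represented by a family of finite samples, for example supercells with
given arrangements of Al and Ga. Let $\lambda,\rho>0$ satisfy
$\lambda_{\max}(J)\le\lambda$ and $\sum_jJ_{ij}^2\le\rho^2$ for all samples and sites,
and define
\begin{equation}
k_B\TMF=\tfrac23\lambda,\qquad z=\lambda^2/\rho^2 .
\end{equation}
For a one-sublattice ferromagnet with nonnegative magnon energies one may take
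$\lambda=\sum_jJ_{0j}$, and $\TMF$ is the usual MFA value. For equal nearest-neighbor
ferromagnetic bonds, $z$ is the number of neighbors.

We define $T_C$ as the infimum of those $T_0$ such that, at every $T>T_0$, the norm
$\|\Gamma\|$ is bounded uniformly over the samples and over fields with $|h_i|\le1$.
Above $T_C$ the response to any field pattern vanishes linearly with the field,
uniformly in the size. Hence there is no spontaneous magnetization at any wave vector.

Given the other spins, $S_i$ has the law $\nu_\ell\propto e^{\ell\cdot S}dS$ with
$\ell=\ell_i=h_i+\sum_jK_{ij}S_j$. We denote the average and variance in this
conditional law by $\E_i$ and $\Var_i$. Let $m(\ell)$ be the mean of $\nu_\ell$,
$\chi(\ell)=\nabla m$ its covariance matrix, and
$\omega=\operatorname{tr}\chi=1-|m|^2$. A subscript $i$ means evaluation at $\ell_i$,
and $\xi_i=S_i-m_i$. The letters $c,C$ denote positive absolute constants that may
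change from line to line. Tensors carry the Euclidean norm.

With $y=|\ell|$ and the Langevin function $L(y)=\coth y-1/y$, we have $|m|=L(y)$. The
eigenvalues of $\chi$ are $L(y)/y$, twice, and $L'(y)\le L(y)/y$. The function
$(1-3L/y)/L^2$ is positive and tends to $3/5$ at $0$ and to $1$ at infinity. Likewise
$(1+y)(1-L^2)$ is positive with positive limits. Therefore
\begin{equation}\label{chi}
3\|\chi\|\le1-c|m|^2,\qquad \omega\ge\frac{c}{1+|\ell|}.
\end{equation}
The density of $\nu_\ell$ with respect to $\nu_{\ell'}$ lies between
$e^{\pm2|\ell-\ell'|}$. Thus, for every function $a$,
\begin{equation}\label{compare}
\Var_{\nu_\ell}a\le e^{2|\ell-\ell'|}\Var_{\nu_{\ell'}}a .
\end{equation}

We pass from generators to susceptibilities by the duality of Helffer and
Sj\"ostrand~\cite{HS}. Let $\cL\ge0$ be self-adjoint, with kernel the constants, and
invertible on functions of mean zero. Suppose that to each function $\psi$ we associate
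random vectors $V=(V_1,\dots,V_n)$ such that, for a fixed positive definite matrix $Q$,
\begin{equation}\label{dual}
\E[S_i\,\cL\psi]=\E V_i,\qquad \E(\cL\psi)^2\ge\E[V\cdot QV].
\end{equation}
Then $\Gamma\preceq Q^{-1}$. To see this, solve $\cL\psi=b\cdot(S-\E S)$ for a given
$b\in\mathbb R^{3n}$. The number $\beta=b\cdot\Gamma b$ equals both $\E(\cL\psi)^2$ and
$b\cdot\E V$. Convexity gives $\beta\ge\E V\cdot Q\,\E V$, and the Cauchy--Schwarz
inequality then gives $\beta^2\le(b\cdot Q^{-1}b)\beta$. The two generators used below
are invertible in this sense at each finite $n$, because the Gibbs weight is smooth and
positive on a compact product of spheres.

\section{Result and Discussion}

\subsection{Curie temperature and susceptibility}

\begin{theorem}
For exchange constants of arbitrary sign and range,
\begin{equation}\label{A}
T_C\le\Big(1+\frac1{2z}\Big)\TMF .
\end{equation}
There are absolute constants $z_0$ and $c_1>0$ such that, if $z\ge z_0$,
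\begin{equation}\label{B}
T_C\le\TMF .
\end{equation}
If in addition $\sum_j|J_{ij}|\le r\lambda$ and $\sum_jJ_{ij}^2\ge\lambda^2/z'$ for all
samples and sites, then
\begin{equation}\label{C}
T_C\le\Big(1-\frac{c_1}{(1+r)^2z'}\Big)\TMF .
\end{equation}
\end{theorem}

Equations~(\ref{A}) and (\ref{B}) need no translation invariance, no bound on
$\sum_j|J_{ij}|$ and no bound on $\lambda_{\min}(J)$. They therefore cover undamped
$1/R^3$ oscillations, for which $\sum_j|J_{ij}|$ diverges. On equivalent sites one may
take $z'=z$. The theorem follows from two bounds on the susceptibility of a finite
sample.

\begin{proposition}\label{P1}
There are absolute constants $s_0,c_0\in(0,1]$ such that the following holds for
$s\le s_0$. If $\lambda_{\max}(K)<3$, then $\Gamma\preceq(3-K)^{-1}$ in arbitrary
fields. If $|h_i|\le1$ and $\sum_j|K_{ij}|\le R$ for all $i$, put
$\gamma=c_0\min_is_i/(1+R)^2$. Then $\Gamma\preceq(3+\gamma-K)^{-1}$ whenever
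$\lambda_{\max}(K)<3+\gamma$.
\end{proposition}

\begin{proposition}\label{P2}
Let $q=3-\frac s6\big(1+\frac s{72}\big)$. If $\lambda_{\max}(K)<q$, then
$\Gamma\preceq(q-K)^{-1}$ in arbitrary fields.
\end{proposition}

\begin{proof}[Proof of the theorem]
With $t=T/\TMF$ we have $\lambda_{\max}(K)\le3/t$ and $s\le9/(zt^2)$. If
$t>1+1/(2z)$, then $1+s/72\le1+1/(8z)<t$, and so
\[
q-\lambda_{\max}(K)\ge\frac3t\Big(t-1-\frac1{2z}\Big)>0 .
\]
Proposition~\ref{P2} gives Eq.~(\ref{A}).

Next take $z_0=18/s_0$, so that $s\le s_0$ for $t\ge1/\sqrt2$. For $t>1$,
Proposition~\ref{P1} gives Eq.~(\ref{B}). For $1/\sqrt2\le t\le1$ we may take $R=3r/t$,
and $s_i\ge9/(z't^2)$. Hence $\gamma\ge c_0/[(1+r)^2z']$. Since
$3/t-3\le3\sqrt2\,(1-t)$, Eq.~(\ref{C}) follows with $c_1=c_0/5$.
\end{proof}

Both (\ref{B}) and (\ref{C}) are sharp in the following sense. Equality holds in
(\ref{B}) for the infinite-range model $J_{ij}=\lambda/n$. For the nearest-neighbor
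ferromagnet on $\mathbb Z^d$, where $z=2d$ and $r=1$, the infrared bound~\cite{FSS}
gives $T_C\ge[1-1/z-O(z^{-2})]\TMF$. So the order $1/z$ in (\ref{C}) cannot be
improved.

\subsection{Large coordination number}

We now prove Proposition~\ref{P1}, assuming $s\le1$ throughout. For a square-integrable
$\psi$ put $f_i=\psi-\E_i\psi$, and use the heat-bath generator $\cL\psi=\sum_if_i$.
Define
\begin{equation}
v_i=\E_i[f_i\xi_i],\qquad \tau_i=\E_i[f_i\,\xi_i\otimes\xi_i],\qquad
N_i=\E_if_i^2,\qquad \sigma_i=N_i-3|v_i|^2,
\end{equation}
and $\cD_i=\sum_{j\ne i}\E\Var_jv_i$. Since $\E[S_if_j]=0$ for $j\ne i$, the first
condition in Eq.~(\ref{dual}) holds with $V=v$. The second needs three estimates.

\begin{lemma}[one spin]\label{L1}
$N_i|m_i|^2+|\tau_i|^2\le C\sigma_i$. In particular $\sigma_i\ge0$.
\end{lemma}

\begin{proof}
Fix the other spins and drop the index. Write $f=b\cdot\xi+f_\perp$, where
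$b=\chi^{-1}v$ and $f_\perp$ is orthogonal to $1$ and $\xi$. Let $N_\parallel$ and
$N_\perp$ be the mean squares of the two parts. Since $|v|^2\le\|\chi\|N_\parallel$,
Eq.~(\ref{chi}) gives $\sigma\ge c|m|^2N_\parallel+N_\perp$. This bounds $N|m|^2$.

The contribution of $f_\perp$ to $\tau$ is at most $4N_\perp^{1/2}$. That of
$b\cdot\xi$ is at most $C|m|N_\parallel^{1/2}$. For $|\ell|\ge1$ this holds because
$|m|\ge L(1)$. For $|\ell|\le1$ it holds because $|b|\le CN_\parallel^{1/2}$ and the
third central moment of $\nu_\ell$ is smooth in $\ell$ and vanishes at $\ell=0$.
\end{proof}

\begin{lemma}[two spins]\label{L2}
If $i\ne j$ and $\kappa=|K_{ij}|$ is below a small absolute constant, then
\begin{equation}
\E[f_if_j+K_{ij}v_i\cdot v_j]\ge\tfrac18\E[\Var_jv_i+\Var_iv_j]
-C\kappa^2\,\E[\sigma_i+\sigma_j]-C\kappa^3\,\E[N_i\omega_j+N_j\omega_i].
\end{equation}
\end{lemma}

\begin{proof}
Fix all spins except $S=S_i$ and $S'=S_j$. In this proof $\langle\cdot\rangle$ and
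$\Var$ refer to the conditional law of the pair, and $K$ stands for $K_{ij}$. A prime
marks the same object with the two sites exchanged. Given $S'$, the law of $S$ is
$\nu_{h+KS'}$ for a fixed vector $h$. We use this formula for all $S'$ in the unit
ball. As in Eq.~(\ref{compare}), all these laws and their mixtures give variances that
agree up to an absolute factor.

The law of the pair has a density bounded above and below with respect to a product
measure. So the sums $a(S)+a'(S')$ form a closed subspace, and we can write
\[
\psi=a(S)+a'(S')+g
\]
with $g$ orthogonal to that subspace. Then $\E_ig=\E_jg=0$. With $\alpha(S')=\E_ia$ we
have $f_i=a-\alpha+g$, and hence
\begin{equation}\label{ff}
\langle f_if_j\rangle=\langle g^2\rangle-\langle(a-\alpha)\,\alpha'(S)\rangle .
\end{equation}
Put $A^2=\Var a$, $\Omega=\Var S\le1$ and $U=A\sqrt\Omega$. Then
$A^2\le C\langle(a-\alpha)^2\rangle\le C\langle N_i\rangle$ and
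$\Omega'\le C\omega_j$ pointwise. Therefore
\begin{equation}\label{UU}
2UU'\le A^2\Omega'+A'^2\Omega\le C\langle N_i\omega_j+N_j\omega_i\rangle .
\end{equation}

Define $p(S')=\E_i[(a-\alpha)\xi_i]$ and
$\hat\tau(S')=\E_i[(a-\alpha)\,\xi_i\otimes\xi_i]$. On the unit ball,
$\nabla\alpha=Kp$ and $\nabla p=K\hat\tau$, while $\nabla\hat\tau$ is $K$ times the
joint cumulant of $a$ with three factors of $S$. Each of these cumulants is the average
of $a-\alpha$ times a quantity bounded by $C|\xi_i|$. Each is therefore at most $CU$.

Expand $\alpha'(S)$, $p'(S)$ and $\hat\tau'(S)$ about $S=m_i$. Using $\E_i\xi_i=0$, we
get
\begin{align*}
\E_i[(a-\alpha)\alpha'(S)]&=K\,p\cdot p'(m_i)
+\tfrac12K^2\,\hat\tau:\hat\tau'(m_i)+O(\kappa^3UU'),\\
\E_i\,p'(S)&=p'(m_i)+O(\kappa^2U'),\\
\hat\tau'(S)&=\hat\tau'(m_i)+O(\kappa U').
\end{align*}
Inserting these in Eq.~(\ref{ff}) yields
\begin{equation}\label{pp}
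\langle f_if_j+K\,p\cdot p'\rangle\ge\langle g^2\rangle
-\tfrac14\kappa^2\langle|\hat\tau|^2+|\hat\tau'|^2\rangle-C\kappa^3UU' .
\end{equation}
Since $\hat\tau=\tau_i-\E_i[g\,\xi_i\otimes\xi_i]$, Lemma~\ref{L1} gives
$\langle|\hat\tau|^2\rangle\le C\langle\sigma_i+g^2\rangle$. On the unit ball,
$\sup|\hat\tau|^2\le2\langle|\hat\tau|^2\rangle+C\kappa^2U^2$. Hence
\begin{equation}\label{varp}
\Var p\le\kappa^2\,\Omega'\sup|\hat\tau|^2
\le C\kappa^2\langle\sigma_i+g^2\rangle+C\kappa^4A^2\Omega' .
\end{equation}

Finally, $v_i=p+\eta$ with $\eta=\E_i[gS]$. Here $\langle\eta\rangle=0$ and
$\langle|\eta|^2\rangle\le\langle g^2\rangle$. It follows that
\begin{align*}
|\langle v_i\cdot v_j-p\cdot p'\rangle|
&\le2\langle g^2\rangle+\tfrac12(\Var p+\Var p'),\\
\langle\Var_jv_i+\Var_iv_j\rangle&\le4\langle g^2\rangle+2(\Var p+\Var p').
\end{align*}
Use the first line to replace $p\cdot p'$ by $v_i\cdot v_j$ in Eq.~(\ref{pp}), and
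apply the second to half of the term $\langle g^2\rangle$. For small $\kappa$ the other
half absorbs all errors proportional to $\langle g^2\rangle$. The remaining errors are
bounded by Eqs.~(\ref{UU}) and (\ref{varp}). Averaging over the other spins completes
the proof.
\end{proof}

The cubic remainder in Lemma~\ref{L2} must be compensated if we are to reach $\TMF$
exactly. By Lemma~\ref{L1}, $\sigma_i$ provides a gain wherever the local field is
nonzero. The next lemma shows that $v_i$ cannot be concentrated where the local field
vanishes without making $\cD_i$ large.

\begin{lemma}[reaction term]\label{L3}
Fix $i$ and weights $0\le w_j\le1$ for $j\ne i$. Put
\[
G=\sum_{j\ne i}w_jK_{ij}^2\,\E[|v_i|^2\omega_j],\qquad
W=\max_jw_j+\big\|\big(\sqrt{w_j}\,|K_{jl}|\sqrt{w_l}\big)_{j,l\ne i}\big\|_{\rm op}.
\]
Then $G\le C_1(\E\sigma_i+\cD_i+WG)$ for an absolute constant $C_1\ge1$.
\end{lemma}

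\begin{proof}
Put $F=|v_i|$, $a_j=w_jK_{ij}$ and $\Xi=\sum_{j\ne i}a_j\xi_j$. Note that
$\sum_ja_j^2\le1$. We write $\|\cdot\|_2$ for the root mean square.

For a given $j$, a star denotes the value after $S_j$ has been replaced by an
independent sample from its conditional law, and $\Delta=S_j-S_j^*$. The old and new
configurations are exchangeable. So, for every bounded vector function $\Phi$,
\begin{equation}\label{ibp}
\E[F^2\xi_j\cdot\Phi]=\E[(F-F^*)\,\Delta\cdot F\Phi]
+\tfrac12\E[FF^*\Delta\cdot(\Phi-\Phi^*)].
\end{equation}
We have $\sum_j\E(F-F^*)^2\le2\cD_i$. Hence the first terms on the right, multiplied by
$a_j$ and summed over $j$, are at most $C\cD_i^{1/2}\|F\Phi\|_2$ in modulus.

We also need the following bounds, in which $\E_j$ averages over both samples:
\begin{equation}\label{two}
\omega_j\E_jF^2-2\,\E_j(F-F^*)^2\le\E_j[FF^*|\Delta|^2]
\le4\,\omega_j\E_jF^2+\E_j(F-F^*)^2 .
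\end{equation}
The lower bound follows from $2FF^*=F^2+F^{*2}-(F-F^*)^2$, from $|\Delta|\le2$, and
from $\E_j[F^2|\Delta|^2]=\E_j[F^2(|\xi_j|^2+\omega_j)]$. For the upper bound, the
middle term is at most $2\,\E_jF\;\E_j[F|\xi_j|^2]$, and
$\E_j[F|\xi_j|^2]\le\omega_j\E_jF+2(\omega_j\Var_jF)^{1/2}$.

First take $\Phi=m_i$. Then $m_i-m_i^*=K_{ij}\bar\chi\Delta$, where $\bar\chi$ is the
average of $\chi$ along the segment from $\ell_i^*$ to $\ell_i$. If
$|m_i||m_i^*|\le1/4$, this segment lies in a fixed ball, on which $\chi\succeq c$. So in
all cases $\bar\chi\succeq c\,(1-4|m_i||m_i^*|)$. Moreover
$\E[FF^*|m_i||m_i^*|]\le\|Fm_i\|_2^2$. Multiply Eq.~(\ref{ibp}) by $a_j$, sum over $j$
and use the lower bound in (\ref{two}). The result is
\begin{equation}\label{low}
\E[F^2m_i\cdot\Xi]\ge cG-C\big(\|Fm_i\|_2^2+\cD_i\big).
\end{equation}

Next take $\Phi=\Xi$. For $l\ne j$, Eq.~(\ref{compare}) and $\|\chi\|\le\omega$ give
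$|m_l-m_l^*|\le C|K_{jl}|\,(\E_j\omega_l)\,|\Delta|$. Thus
$|\Xi-\Xi^*|\le Cb_j|\Delta|$, where
\[
b_j=|a_j|+\sum_{l\ne i}|K_{jl}||a_l|\,\E_j\omega_l\le2
\]
does not depend on $S_j$. Equation~(\ref{ibp}) and the upper bound in (\ref{two}) give
\[
\|F\Xi\|_2^2\le C\cD_i^{1/2}\|F\Xi\|_2+C\cD_i
+C\,\E\Big[F^2\sum_j|a_j|b_j\omega_j\Big].
\]
Put $y_j=\sqrt{w_j\omega_j}\,|K_{ij}|$. Then $a_j^2\omega_j=w_jy_j^2$ and
$|a_j|\omega_j\le\sqrt{w_j}\,y_j$. Also $\E_j\omega_l\le C\omega_l$ by
Eq.~(\ref{compare}). Hence $\sum_j|a_j|b_j\omega_j\le CW\sum_jy_j^2$, and
\begin{equation}\label{up}
\|F\Xi\|_2^2\le C(\cD_i+WG).
\end{equation}
The left side of (\ref{low}) is at most $\frac12(\|Fm_i\|_2^2+\|F\Xi\|_2^2)$, and
$\|Fm_i\|_2^2\le C\,\E\sigma_i$ by Lemma~\ref{L1}. Combining (\ref{low}) and (\ref{up})
proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
We may assume $s>0$. Apply Lemma~\ref{L3} with $w_j=|K_{ij}|/(4C_1\sqrt s)$. Since
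\[
\sum_{j,l}|K_{ij}||K_{il}|K_{jl}^2\le\sum_{j,l}K_{ij}^2K_{jl}^2\le s^2,
\]
bounding the operator norm by the Euclidean norm gives $W\le1/(2C_1)$. Therefore
\begin{equation}\label{cubic}
\sum_j|K_{ij}|^3\,\E[|v_i|^2\omega_j]\le C\sqrt s\,(\E\sigma_i+\cD_i).
\end{equation}
Now expand $\E(\cL\psi)^2=\sum_i\E N_i+\sum_{i\ne j}\E[f_if_j]$ and insert
Lemma~\ref{L2}, which applies for small $s$. Using $N_i=3|v_i|^2+\sigma_i$ and
$\omega_j\le1$, we obtain
\[
\E(\cL\psi)^2\ge\E[v\cdot(3-K)v]+\sum_i\Big\{(1-Cs)\,\E\sigma_i+\tfrac14\cD_i
-C\sum_j|K_{ij}|^3\,\E[|v_i|^2\omega_j]\Big\}.
\]
By Eq.~(\ref{cubic}) there is an absolute $s_0$ such that, for $s\le s_0$,
\begin{equation}\label{master}
\E(\cL\psi)^2\ge\E[v\cdot(3-K)v]+\tfrac18\sum_i(\E\sigma_i+\cD_i).
\end{equation}
This is Eq.~(\ref{dual}) with $Q=3-K$, and proves the first statement.

For the second statement, apply Lemma~\ref{L3} with $w_j=1/[2C_1(1+R)]$. Again
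$W\le1/(2C_1)$. Now $|\ell_j|\le1+R$, so $\omega_j\ge c/(1+R)$ by Eq.~(\ref{chi}).
Hence
\[
\E\sigma_i+\cD_i\ge\frac{c\,s_i}{(1+R)^2}\,\E|v_i|^2 .
\]
Inserting this in Eq.~(\ref{master}) gives Eq.~(\ref{dual}) with $Q=3+\gamma-K$.
\end{proof}

\subsection{Arbitrary coordination number}

For Proposition~\ref{P2} we use diffusion on the spheres. Let $\nabla_i$ be the
tangential gradient at site $i$ and $P_i$ the projection orthogonal to $S_i$. For a
field $w$ tangent at $i$, put $\delta_iw=-\operatorname{div}_iw-\ell_i\cdot w$, so that
$\E_i[F\,\delta_iw]=\E_i[w\cdot\nabla_iF]$. In this subsection $\psi$ is smooth and
\[
u_i=\nabla_i\psi,\qquad f_i=\delta_iu_i,\qquad \cL\psi=\sum_if_i .
\]
Single-spin gaps that are uniform in the field are known~\cite{ZQM}. We need the sharp
constant and include its proof.

\begin{lemma}\label{L4}
$\E_if_i^2\ge2\,\E_i|u_i|^2$ for every value of $\ell_i$.
\end{lemma}

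\begin{proof}
We show that every nonzero eigenvalue of $\delta_i\nabla_i$ is at least $2$. Let
$y=|\ell_i|$, and let $\zeta$ be the cosine of the angle between $S_i$ and $\ell_i$. On
azimuthal number $k$ the operator is
\[
g\mapsto-(1-\zeta^2)g''+[2\zeta-y(1-\zeta^2)]g'+\frac{k^2g}{1-\zeta^2}.
\]
Its quadratic form increases with $|k|$, so it suffices to treat $k=1$ and $k=0$. For
$k=1$ put $g=\sqrt{1-\zeta^2}\,\phi$. For $k=0$ and nonconstant $g$, differentiate the
eigenvalue equation and put $\phi=g'$. Then $\phi$ is an eigenfunction, with the same
eigenvalue, of
\[
\mathcal A_p\phi=-(1-\zeta^2)\phi''+[4\zeta-y(1-\zeta^2)]\phi'+(2+py\zeta)\phi ,
\]
with $p=1$ for $k=1$ and $p=2$ for $k=0$. This operator is symmetric for the measure
$d\pi=(1-\zeta^2)e^{y\zeta}d\zeta$. The function $\phi_0=e^{-py\zeta/4}$ satisfies
\[
\frac{\mathcal A_p\phi_0}{\phi_0}=2+\frac{p(4-p)}{16}\,y^2(1-\zeta^2)\ge2 .
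\]
Integration by parts gives
\[
\int\phi\,\mathcal A_p\phi\,d\pi
=\int\Big\{(1-\zeta^2)\,\phi_0^2\,[(\phi/\phi_0)']^2
+\frac{\mathcal A_p\phi_0}{\phi_0}\,\phi^2\Big\}d\pi\ge2\int\phi^2d\pi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Let $\theta=1/3$ and define, for each Cartesian component $a$,
\begin{equation}\label{V}
V_i^a=u_i^a+\theta\,\delta_i(S_i^au_i)=(1-\theta)u_i^a+\theta f_iS_i^a .
\end{equation}
The added term has mean zero, so $\E V_i=\E u_i=\E[S_i\cL\psi]$. This is the first
condition in Eq.~(\ref{dual}). Since $u_i\perp S_i$, we also have
$|V_i|^2=(1-\theta)^2|u_i|^2+\theta^2f_i^2$. The value of $\theta$ is chosen so that
$V_i$ is constant for a free spin and a linear $\psi$.

Let $i\ne j$, and let $w$ and $w'$ be tangent at $i$ and $j$, respectively. Two
integrations by parts give
\begin{equation}\label{comm}
\E[\delta_iw\;\delta_jw']=\E\Big[\sum_{a,b}(\nabla_j^bw^a)(\nabla_i^aw'^{\,b})
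-K_{ij}\,w\cdot w'\Big],
\end{equation}
where the last term comes from the dependence of $\ell_j$ on $S_i$. Put
\[
X^{ab}=\nabla_i^a\nabla_j^b\psi,\qquad \zeta=S_i\cdot S_j,\qquad
M=u_i\otimes P_jS_i+P_iS_j\otimes u_j .
\]
Apply Eq.~(\ref{comm}) to the pairs $(u_i,u_j)$ and $(S_i^au_i,S_j^au_j)$, and
integrate the mixed terms by parts once:
\begin{align*}
\E[f_if_j]&=\E[\,|X|^2-K_{ij}u_i\cdot u_j],\\
\sum_a\E[\delta_i(S_i^au_i)\,\delta_j(S_j^au_j)]
&=\E[\zeta\,(|X|^2-K_{ij}u_i\cdot u_j)],\\
\sum_a\E[u_j^a\,\delta_i(S_i^au_i)+u_i^a\,\delta_j(S_j^au_j)]&=\E[X:M].
\end{align*}
Together these give the exact identity
\begin{equation}\label{identity}
\E[f_if_j+K_{ij}V_i\cdot V_j]=\E\big[(1+\theta^2K_{ij}\zeta)|X|^2
+\theta K_{ij}\,X:M-\theta^2K_{ij}^2\,\zeta\,u_i\cdot u_j\big].
\end{equation}

A $2\times2$ principal submatrix shows that $|K_{ij}|\le\lambda_{\max}(K)<3$. Hence
$\epsilon=\theta^2|K_{ij}|\le1/3$. After completing the square in $X$, the integrand in
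Eq.~(\ref{identity}) is at least $-\theta^2K_{ij}^2Z$, where
\[
Z=\frac{|M|^2}{4(1-\epsilon|\zeta|)}+\zeta\,u_i\cdot u_j .
\]

To bound $Z$, resolve $u_i$ into a component $a$ along $P_iS_j$ and a component $b$
along $S_i\times S_j$. Resolve $u_j$ into $a'$ along $P_jS_i$ and $b'$ along
$S_i\times S_j$. Then
\[
|M|^2=(1-\zeta^2)[(a+a')^2+b^2+b'^2],\qquad u_i\cdot u_j=-\zeta aa'+bb' .
\]
With $\eta=|\zeta|$ and $a_\pm=(a\pm a')/2$, this gives
\[
Z\le\Big[\frac{1-\eta^2}{1-\epsilon\eta}-\eta^2\Big]a_+^2+\eta^2a_-^2
+\Big[\frac{1-\eta^2}{2(1-\epsilon\eta)}+\eta\Big]\frac{b^2+b'^2}2 .
\]
Now use $1/(1-\epsilon\eta)\le1+\frac32\epsilon\eta$. The first bracket is at most
$1-2\eta^2+\frac32\epsilon\eta\le1+\frac9{32}\epsilon^2$. The second is at most
$1-\frac12(1-\eta)^2+\frac32\epsilon(1-\eta)\le1+\frac98\epsilon^2$. Since
$\epsilon^2\le s/81$ and $a_+^2+a_-^2=(a^2+a'^2)/2$, we conclude that
\[
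Z\le\Big(1+\frac s{72}\Big)\frac{|u_i|^2+|u_j|^2}2 .
\]

Sum Eq.~(\ref{identity}) over ordered pairs and add $\sum_i\E f_i^2$:
\[
\E(\cL\psi)^2\ge\E[V\cdot(q-K)V]+\sum_i\E\Big[\Big(1-\frac q9\Big)f_i^2
-\Big\{\frac{4q}9+\frac s9\Big(1+\frac s{72}\Big)\Big\}|u_i|^2\Big].
\]
By Lemma~\ref{L4}, each term of the last sum is at least
$[2-\frac23q-\frac s9(1+\frac s{72})]\,\E|u_i|^2$. This vanishes by the choice of $q$,
so Eq.~(\ref{dual}) holds with $Q=q-K$.
\end{proof}

Taking $\theta=0$ in this proof gives $q=2$. That is the Helffer--Ledoux
argument~\cite{HL}, and its bound $\frac32\TMF$ is better than Eq.~(\ref{A}) only for
$z<1$.

Both proofs also give spectral gaps. In Proposition~\ref{P2}, Lemma~\ref{L4} yields
$\E|V_i|^2\ge\frac23\E|u_i|^2$, so the gap of the diffusion is at least
$\frac23[q-\lambda_{\max}(K)]$. By Eq.~(\ref{master}), the heat-bath gap is at least
$\min\{1-\lambda_{\max}(K)/3,\,1/8\}$ for $s\le s_0$. A sum of uniformly smooth local
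observables, each spin entering a bounded number of them, then has variance $O(n)$.
Chiral and quadrupolar long-range order are thus excluded in the same range.

\subsection{Application to Cu$_2$MnAl$_{1-x}$Ga$_x$}

In terms of the exchange constants, Eq.~(\ref{A}) reads
\begin{equation}\label{practical}
k_BT_C\le\frac23\lambda+\frac{\rho^2}{3\lambda}.
\end{equation}
It applies to each arrangement of Al and Ga without configurational averaging. Suppose
that $J$ differs from an averaged matrix $\bar J$ by a matrix whose absolute row sums
are at most $d$. Then one may use $\lambda=\bar\lambda+d$ and $\rho=\bar\rho+d$.

Equation~(\ref{practical}) improves on the spectral-width criterion of
Refs.~\cite{DLS,BB} for every nonzero $J$. Indeed, the diagonal entries of
$(\lambda_{\max}-J)(J-\lambda_{\min})\succeq0$ give
$\sum_jJ_{ij}^2\le\lambda_{\max}|\lambda_{\min}|$. With the best choice of $\lambda$
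and $\rho$, that criterion therefore never gives less than $(1+1/z)\TMF$.

Reference~\cite{Rai} does not tabulate its $J_{ij}$, so we illustrate the bound with
the rounded Mn--Mn values of Ref.~\cite{Daglum} for $x=0$. These are $\TMF=1008$~K,
$J_1\approx11$~meV for 12 neighbors and $J_2\approx5$~meV for 6 neighbors. We take the
ferromagnetic mode as the top of the spectrum, so that $\lambda\approx130$~meV. The
first two shells sum to about 162~meV, and the remaining shells must then contribute
about $-32$~meV. Hence $\sum_j|J_{0j}|\gtrsim194$~meV, and the absolute-value
criterion~\cite{LeakeLi} gives no better than about 1500~K.

The same two shells contribute about 1600~meV$^2$ to $\rho^2$, corresponding to
$z\approx10.6$. If $\rho_{\rm tail}^2$ is the sum of $J_{0j}^2$ over the remaining
shells, Eq.~(\ref{practical}) becomes
\begin{equation}
T_C\lesssim1056~{\rm K}+3~{\rm K}\times\frac{\rho_{\rm tail}^2}{100~{\rm meV}^2}.
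\end{equation}
The oscillating tail raises the bound only through its squares.

Equation~(\ref{C}) also bears on the origin of the mean-field excess. It holds on fully
occupied lattices, so dilution and percolation are not needed to produce an
overestimate. The gain $\gamma\propto\sum_jK_{ij}^2$ comes from the thermal fluctuation
of the local field and has the form of Onsager's reaction term~\cite{Onsager}. This is
relevant to Cu$_2$MnAl$_{1-x}$Ga$_x$, where Ga leaves the Mn sublattice intact.

\section{Conclusion}

We have proved upper bounds on the Curie temperature of the classical Heisenberg model
with competing and disordered exchange. The mean-field value is an exact upper bound
once the effective coordination number exceeds an absolute constant $z_0$. For summable
exchange on equivalent sites it is then too high by a relative amount of order at least
$1/z$. For every $z$, the true Curie temperature is at most $(1+1/2z)\TMF$.

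We have not evaluated $z_0$, and we do not claim that Cu$_2$MnAl$_{1-x}$Ga$_x$ lies in
the range $z\ge z_0$. For this alloy the result that applies is Eq.~(\ref{practical}).
Whether $T_C\le\TMF$ holds for all $z$ remains open. The bounds concern the Heisenberg
model with given $J_{ij}$ and do not address errors in the exchange constants
themselves.

\end{document}
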